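# A short proof of Tanabe's classification of Whittaker modules for $M(1)^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanabe proved that a weak module for the rank one Heisenberg orbifold $M(1)^+$ that is generated by a Virasoro Whittaker vector is simple, and he classified these modules. His proof rests on relations found by computer algebra. We give a short, self-contained proof that can be checked by hand. The weight four generator $J$ carries a Virasoro Whittaker submodule into another one. Applying $J$ twice and using the products $J_7J$ and $J_3J$ shows that it preserves the submodule.

## 1. Introduction

Let $M(1)$ be the rank one Heisenberg vertex operator algebra. Its conformal vector is $\omega=\frac12h(-1)^2\mathbf 1$, of central charge $1$. Let $\theta$ be the automorphism $h\mapsto-h$, and let $V=M(1)^+$ be its fixed point subalgebra. Write $L_n=\omega_{n+1}$.

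A nonzero vector $w$ in a weak $V$-module is a *Whittaker vector* if there are an integer $d\ge1$ and scalars $\lambda_n$ such that
$$
L_nw=\lambda_nw\quad(n\ge d/2),\qquad \lambda_d\ne0,\qquad\lambda_n=0\quad(n>d).
$$
The pair $(d,(\lambda_n)_{n\ge d/2})$ is the *type* of $w$. This is the definition in [T1], with $s=d+1$.

Put $\rho=d/2$. Let $\zeta=(\zeta_k)$ be scalars indexed by the $k\in\rho+\mathbb Z$ with $0\le k\le\rho$, and assume $\zeta_\rho\neq0$. Set $\zeta_k=0$ for the other $k\in\rho+\mathbb Z$. The Heisenberg algebra acts on
$$
F(\zeta)=\mathbb C[x_k: k\in\rho+\mathbb Z,\ k>0]
$$
by $h(k)=a(k)+\zeta_k$ for $k\in\rho+\mathbb Z$, where
$$
a(-k)=x_k,\qquad a(k)=k\,\partial/\partial x_k\quad(k>0),\qquad a(0)=0 .
$$
For $d=2r$, this is the weak $M(1)$-module $M(1,\zeta)$ of [T1], with $\zeta\in\mathbb C^r\times\mathbb C^\times$. For $d=2r-1$, it is the $\theta$-twisted weak module $M(1,\zeta)(\theta)$, with $\zeta\in\mathbb C^{r-1}\times\mathbb C^\times$. In both cases it is a weak $V$-module by restriction, and by the standard construction [FLM, LL]
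$$
L_n=\tfrac12\sum_{i+j=n}{:}h(i)h(j){:}+\varepsilon\,\delta_{n,0},\tag{1}
$$
where $\varepsilon=0$ for even $d$ and $\varepsilon=1/16$ for odd $d$.

**Theorem** (Tanabe [T1, Theorem 1.1]). *A weak $V$-module generated by a Whittaker vector is simple. Up to isomorphism, the simple weak $V$-modules containing a Whittaker vector are exactly the modules $F(\zeta)$, for $d=1,2,\dots$. Moreover, $F(\zeta)\cong F(\zeta')$ if and only if $d=d'$ and $\zeta'=\pm\zeta$.*

### Previous work

To my knowledge, the only earlier proof of the full theorem is that of [T1]. It uses:

- a relation of weight 9, a 23-term relation of weight 10, and the full commutator $[J_m,J_n]$, all obtained by computer;
- inductive estimates for products of arbitrarily many modes;
- a determinant evaluation and the construction of a universal weak $V$-module;
- the simplicity and uniqueness theorems for Virasoro Whittaker modules [OW, LGZ, FJK].

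Tanabe applied the same method to the singlet algebras in [T2]. Hartwig and Yu [HY] proved that the modules $F(\zeta)$ and their higher rank analogues are simple. Adamović, Lam, Pedić Tomić and Yu [ALPY1, ALPY2] gave general criteria for a simple module to remain simple over an orbifold. These results start from a module for the larger algebra, so they do not treat an arbitrary weak $V$-module with a Whittaker vector. That is the hard part of the theorem.

### What is new

The new step is Proposition 5. Tanabe determines the action of the top mode of $J$ on $w$, which requires the weight 10 relation and the full commutator. We never compute this action. We apply $J$ twice, and use only two products, of weights $0$ and $4$.

Uniqueness then follows by taking a Whittaker vector in a direct sum, so no universal $V$-module is needed. One degree argument (Lemma 1) replaces both the determinant and the cited Virasoro theory.

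We keep one idea of [T1]: extracting a leading coefficient from the weight 9 relation. That relation is the classical level five singular vector [BSA]. We verify it by hand and extract the coefficient by a short induction (Lemma 3). A related uniqueness property of irregular vertex operators appears in [N]. Degree arguments like that of Lemma 1 appear in [HY] and [AY, §5].

The proof assumes only textbook facts about vertex algebras.

### Conventions

Write $D=L_{-1}$, and let $\langle w\rangle$ be the Virasoro submodule generated by $w$. For homogeneous $v\in V$, put $v(n)=v_{n+\operatorname{wt}v-1}$. The following standard formulas hold on every weak module [LL]:
$$
(Dv)(n)=-(n+\operatorname{wt}v)\,v(n),\tag{2}
$$
$$
[L_i,v(n)]=\sum_{j\ge0}\binom{i+1}{j}(L_{j-1}v)(i+n),\tag{3}
$$
$$
(L_{-p}v)(n)=\sum_{i\le-2}\binom{-i-2}{p-2}L_i\,v(n-i)+\sum_{i\ge-1}\binom{-i-2}{p-2}v(n-i)L_i\quad(p\ge2),\tag{4}
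$$
$$
(u_kv)_n=\sum_{i=0}^k(-1)^i\binom ki[u_{k-i},v_{n+i}]\quad(k\ge0).\tag{5}
$$

## 2. The modules $F(\zeta)$ over the Virasoro algebra

**Lemma 1.**

(a) *The vector $1\in F(\zeta)$ is a Whittaker vector, with $\lambda_n=\frac12\sum_{i+j=n}\zeta_i\zeta_j$. For $n\ge\rho$, the only eigenvalue of $L_n$ on $F(\zeta)$ is $\lambda_n$.*

(b) *Every type arises in this way from exactly one pair $\pm\zeta$.*

(c) *$F(\zeta)$ is a simple Virasoro module.*

(d) *For every Whittaker vector $w$ in a weak $V$-module, $\langle w\rangle$ is a simple Virasoro module.*

*Proof.* Grade $F(\zeta)$ by $\deg x_k=k$, so that $a(k)$ has degree $-k$. Substituting $h(k)=a(k)+\zeta_k$ in (1) gives
$$
L_n=c_n+\sum_j\zeta_j\,a(n-j)+\tfrac12\sum_{i+j=n}{:}a(i)a(j){:}\,,\qquad c_n=\tfrac12\sum_{i+j=n}\zeta_i\zeta_j+\varepsilon\delta_{n,0}.
$$
Since $\rho>0$, it follows that
$$
L_n-c_n=\zeta_\rho\,a(n-\rho)+(\text{operators of degree}<\rho-n).\tag{6}
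$$

(a) For $n\ge\rho$, the operator (6) strictly lowers degree; when $n=\rho$, use $a(0)=0$. So it kills $1$ and is locally nilpotent. Also $c_d=\zeta_\rho^2/2\ne0$, and $c_n=0$ for $n>d$.

(b) The equation $\lambda_d=\zeta_\rho^2/2$ determines $\zeta_\rho$ up to sign. For $\rho\le n<d$, the formula for $\lambda_n$ is $\zeta_\rho\zeta_{n-\rho}$ plus terms involving only $\zeta_k$ with $k>n-\rho$. These equations determine the remaining $\zeta_k$ successively.

(c) For integers $n_1\le\dots\le n_t<\rho$, formula (6) gives
$$
L_{n_1}\cdots L_{n_t}1=\zeta_\rho^{\,t}\,x_{\rho-n_1}\cdots x_{\rho-n_t}+(\text{lower degree}).\tag{7}
$$
So these vectors form a basis, and $1$ generates $F(\zeta)$. If $f$ is nonconstant, choose a variable $x_k$ occurring in its top degree component. By (6), $(L_{\rho+k}-c_{\rho+k})f$ is nonzero and has smaller degree than $f$. Hence every nonzero submodule contains $1$.

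(d) Choose $\zeta$ giving the type of $w$. Let $C$ be the central element of $\mathrm{Vir}$. Let $W$ be the quotient of $U(\mathrm{Vir})$ by the left ideal generated by $C-1$ and the $L_n-\lambda_n$ with $n\ge\rho$. By the Poincaré–Birkhoff–Witt theorem, the ordered monomials $L_{n_1}\cdots L_{n_t}$ in (7) span $W$. The natural map $W\to F(\zeta)$ sends them to a basis, so it is an isomorphism. Thus $\langle w\rangle$ is a nonzero quotient of the simple module $W$. ∎

## 3. The generator $J$

Identify $M(1)$ with $\mathbb C[x_1,x_2,\dots]$, on which $h(k)=a(k)$. Put
$$
J=x_1^4-2x_1x_3+\tfrac32x_2^2 .
$$
The algebra $V$ is generated by $\omega$ and $J$ (Dong and Griess [DG, Theorem 2.7]; the appendix gives a short proof).

We have $L_1J=(-6+6)x_1x_2=0$ and $L_2J=(6-6)x_1^2=0$. So $J$ is primary of weight $4$, and (2) and (3) give
$$
[L_i,J(n)]=(3i-n)J(i+n).\tag{8}
$$

Let $E_k$ be the span of the vectors $L_{-p_1}\cdots L_{-p_t}J$ in which all $p_i\ge1$ and at most $k$ of the $p_i$ are $\ge2$. Commuting $L_n$ to the right shows that
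$$
L_nE_k\subset E_k\qquad(n\ge-1).\tag{9}
$$

The identities in the next lemma are known (see [T1]). We verify them directly.

**Lemma 2.**

(a) $J_7J=54\cdot\mathbf 1$ *and* $J_3J=-60J+336L_{-2}^2\mathbf 1-72L_{-4}\mathbf 1$.

(b) $(L_{-2}^2D-2L_{-3}L_{-2})J\in E_1$.

*Proof.* (a) From $Y(J,z)={:}h(z)^4{:}-{:}h''(z)h(z){:}+\frac32{:}h'(z)^2{:}$ we get
$$
J(n)=\sum_{i+j+k+l=n}{:}h(i)h(j)h(k)h(l){:}+\tfrac12\sum_{i+j=n}(i+1)(3j-2i-1)\,{:}h(i)h(j){:}\,.
$$
Hence
$$
J_7J=J(4)J=\bigl(h(1)^4-2h(1)h(3)+\tfrac32h(2)^2\bigr)J=(24+12+18)\mathbf 1 .
$$

Now consider $J_3=J(0)$. Since $(2h(1)h(3)+h(2)^2)J=0$, the quartic part of $J(0)$ sends $J$ to
$$
\bigl(4x_1^3h(3)+6x_1^2h(1)^2+4x_3h(1)^3\bigr)J=48x_1^4+96x_1x_3 .
$$
The quadratic part is $-\sum_{k>0}(5k^2+1)x_kh(k)$. It multiplies $x_1^4$, $x_1x_3$, $x_2^2$ by $-24$, $-144$, $-84$ respectively. Therefore
$$
J_3J=24x_1^4+384x_1x_3-126x_2^2 .
$$
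This is the stated formula, because $L_{-2}^2\mathbf 1=\frac14x_1^4+x_1x_3$ and $L_{-4}\mathbf 1=x_1x_3+\frac12x_2^2$.

(b) The Virasoro relations give
$$
L_1D^kJ=k(k+7)D^{k-1}J,\qquad L_2D^kJ=k(k-1)(k+10)D^{k-2}J,
$$
and then the following table. Every operator in it is applied to $J$.

| $c_X$ | $X$ | $L_1X$ | $L_2X$ |
|---:|---|---|---|
| $1$ | $D^5$ | $60D^4$ | $300D^3$ |
| $-20$ | $L_{-2}D^3$ | $3D^4+30L_{-2}D^2$ | $\frac{57}2D^3+78L_{-2}D$ |
| $54$ | $L_{-3}D^2$ | $4L_{-2}D^2+18L_{-3}D$ | $5D^3+24L_{-3}$ |
| $-156$ | $L_{-4}D$ | $5L_{-3}D+8L_{-4}$ | $6L_{-2}D$ |
| $208$ | $L_{-5}$ | $6L_{-4}$ | $7L_{-3}$ |
| $64$ | $L_{-2}^2D$ | $6L_{-2}D^2+3L_{-3}D+8L_{-2}^2$ | $49L_{-2}D$ |
| $-128$ | $L_{-3}L_{-2}$ | $3L_{-3}D+4L_{-2}^2$ | $5L_{-2}D+\frac{43}2L_{-3}$ |

With the weights $c_X$, each of the last two columns sums to zero. So $P=\sum_Xc_XXJ$ is killed by $L_1$ and $L_2$, and hence by all $L_n$ with $n>0$.

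The space $M(1)$ has a positive definite Hermitian form with $h(n)^*=h(-n)$, and thus $L_n^*=L_{-n}$. So $P$ is orthogonal to $\sum_{n>0}L_{-n}V$, which contains $P$. Therefore $P=0$. The first five terms of $P$ lie in $E_1$, which proves (b). ∎

## 4. The action of $J$ on a Whittaker submodule

In this section $M$ is any weak $V$-module, and $w\in M$ is a Whittaker vector of type $(d,(\lambda_n))$.

**Lemma 3.** *Let $N\subset M$ be a Virasoro submodule that does not contain all the vectors $J(n)w$. Then the largest integer $m$ with $J(m)w\notin N$ is $2d$.*

*Proof.* The integer $m$ exists because $J(n)w=0$ for large $n$. Write $\equiv$ for congruence modulo $N$. We claim that every homogeneous $v\in E_k$ satisfies

- $(A_k)$: $\ v(n)w\equiv0$ for $n>m+kd$;
- $(B_k)$: $\ (L_{-p}v)(n)w\equiv\binom{-d-2}{p-2}\lambda_d\,v(n-d)w$ for $p\ge2$ and $n\ge m+(k+1)d$.

Statement $(A_0)$ follows from (2). The space $E_{k+1}$ is spanned by the vectors $D^aJ$ and $D^aL_{-p}v$ with $p\ge 2$ and $v\in E_k$. So $(A_k)$, $(B_k)$ and (2) imply $(A_{k+1})$.

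It remains to deduce $(B_k)$ from $(A_k)$. Apply (4) to $w$. The terms with $i>d$ vanish, and the term with $i=d$ is the right side of $(B_k)$. For $i<d$ we have $n-i>m+kd$, so $L_i\,v(n-i)w\in N$. By (3) and (9), the commutator $[L_i,v(n-i)]$ is a sum of modes $v'(n)$ with $v'\in E_k$. These send $w$ into $N$ by $(A_k)$, so $v(n-i)L_iw\in N$ as well. This proves the claim.

Now take the mode of index $m+2d$ of the vector in Lemma 2(b). By $(A_1)$, it sends $w$ into $N$. Evaluating it with $(B_1)$, $(B_0)$ and (2) gives
$$
0\equiv\lambda_d^2\bigl(-(m+4)+2(d+2)\bigr)J(m)w=\lambda_d^2\,(2d-m)\,J(m)w .
$$
Since $\lambda_d\ne0$ and $J(m)w\notin N$, we get $m=2d$. ∎

**Lemma 4.** *The vector $w'=J(2d)w$ is zero or a Whittaker vector of the same type as $w$. Every mode of $J$ maps $\langle w\rangle$ into $\langle w'\rangle$.*

*Proof.* Lemma 3 with $N=0$ shows that $J(n)w=0$ for $n>2d$. So for $i\ge d/2$, formula (8) gives
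$$
L_iw'=\lambda_iw'+(3i-2d)J(2d+i)w=\lambda_iw'.
$$
Next take $N=\langle w'\rangle$. It contains $J(2d)w$, so by Lemma 3 it contains every $J(n)w$. By (8) and induction on $t$, it contains every $J(n)L_{i_1}\cdots L_{i_t}w$. ∎

**Proposition 5.** *$\langle w\rangle$ is a $V$-submodule of $M$.*

*Proof.* Put $w''=J(2d)^2w$. By Lemma 4, applied twice, $w''$ is zero or a Whittaker vector, and every product of two modes of $J$ maps $\langle w\rangle$ into $\langle w''\rangle$. By (5), so does every mode of $J_kJ$ for $k\ge0$.

Take $k=7$. Since $J_7J=54\cdot\mathbf 1$, we get $\langle w\rangle\subset\langle w''\rangle$. In particular $w''\ne0$, so $\langle w''\rangle$ is a simple Virasoro module by Lemma 1(d). Hence $\langle w''\rangle=\langle w\rangle$.

Take $k=3$. We now know that the modes of $J_3J$ preserve $\langle w\rangle$. So do the modes of $L_{-2}^2\mathbf 1$ and $L_{-4}\mathbf 1$, by (4). By Lemma 2(a), $J$ is a linear combination of these three vectors, so its modes preserve $\langle w\rangle$. Since $\omega$ and $J$ generate $V$, the proposition follows. ∎

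## 5. Proof of the theorem

**Simplicity.** Suppose that a Whittaker vector $w$ generates the weak $V$-module $M$. Then $M=\langle w\rangle$ by Proposition 5. By Lemma 1(d), $M$ is simple, even over the Virasoro algebra.

**The type determines the module.** Let $M_1$ and $M_2$ be simple weak $V$-modules containing Whittaker vectors $w_1$ and $w_2$ of the same type. Then $(w_1,w_2)\in M_1\oplus M_2$ is a Whittaker vector, so it generates a simple $V$-submodule $K$. The projections $K\to M_1$ and $K\to M_2$ are nonzero homomorphisms between simple modules. Hence $M_1\cong K\cong M_2$.

**The list is complete.** By Lemma 1(a) and (c), each $F(\zeta)$ is a simple weak $V$-module containing a Whittaker vector. By Lemma 1(b), every type occurs, and $\zeta$ and $-\zeta$ give the same type. So every simple weak $V$-module containing a Whittaker vector is isomorphic to some $F(\zeta)$, and $F(\zeta)\cong F(-\zeta)$.

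**There are no other isomorphisms.** Suppose that $F(\zeta)\cong F(\zeta')$. Let the corresponding types be $(d,(\lambda_n))$ and $(d',(\lambda'_n))$, with $d\le d'$. Comparing eigenvalues by Lemma 1(a) gives $\lambda_n=\lambda'_n$ for all $n\ge d'/2$. In particular $\lambda_{d'}\ne0$, so $d=d'$ and the types agree. By Lemma 1(b), $\zeta'=\pm\zeta$. ∎

## Appendix: $\omega$ and $J$ generate $V$

For completeness we prove this result of [DG]. Let $V'$ be the subalgebra generated by $\omega$ and $J$. It contains the subspace of $V$ of weight at most $4$, which has the basis $\mathbf 1,\ \omega,\ D\omega,\ L_{-4}\mathbf 1,\ L_{-2}^2\mathbf 1,\ J$.

Let $k\ge1$, and suppose that $V'$ contains every $x_ax_b$ of weight less than $k+4$. For $a+b=k+3$ it then contains
$$
D(x_ax_b)=a\,x_{a+1}x_b+b\,x_ax_{b+1}.
$$
So, modulo $V'$, each $x_ax_{k+4-a}$ is a positive multiple of $(-1)^{a-1}x_1x_{k+3}$. The subalgebra $V'$ also contains
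$$
2L_{-2}(x_2x_k)-L_{-3}(x_1x_k)=3x_4x_k+2k\,x_2x_{k+2}-k\,x_1x_{k+3}.
$$
Modulo $V'$, all three terms on the right are negative multiples of $x_1x_{k+3}$. Hence $x_1x_{k+3}\in V'$. By induction, $V'$ contains every $x_ax_b$.

Finally, for a monomial $f$, the vector $(x_ax_b)_{-1}f$ is $x_ax_bf$ plus monomials with fewer factors. By induction on the number of factors, $V'$ contains every monomial with an even number of factors. So $V'=V$. ∎
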